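\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\lp}{\lambda_1^{\mathrm{pos}}}

\begin{document}

\title{\textbf{Forecasting bounds for reservoirs without ergodic theorems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigoryeva, Louw, and Ortega showed that when a recurrent neural network iteratively forecasts a causal chain, the growth of the error is controlled by the top Lyapunov exponent of the trained network. A short and self-contained proof of their theorem is given. It consists of a union bound and an induction, and it uses neither the Oseledets splitting nor any ergodic theorem. The same inequalities are obtained under fewer hypotheses and up to an explicit horizon that is logarithmic in the approximation error. For reservoirs with bounded states, they extend to all times.
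\end{abstract}

\bigskip

\textbf{Key Words:} forecasting, reservoir computing, recurrent neural network, causal chain with infinite memory, Lyapunov exponent, pseudo-orbit, tempered function.

\section{Introduction}

In {\it reservoir computing}, a recurrent neural network is trained to predict a time series one step ahead, and longer forecasts are produced by feeding the output back as input. The feedback turns the network into an autonomous dynamical system $\Phi$, which propagates the errors made at each step. Lipschitz constants and products of Jacobian norms give upper bounds for this propagation (see \cite{AABV} for recent results), but the rate that one expects is the top Lyapunov exponent, which can be much smaller.

Berry and Das \cite{BD} studied this rate for observations of dynamical systems, under an embedding hypothesis. Grigoryeva, Louw, and Ortega \cite[Theorem 3.11]{GLO} removed that hypothesis and treated general {\it causal chains with infinite memory}. They proved that a one-step error $\varepsilon$ produces a $t$-step error of order at most $\varepsilon e^{t(\lp+\delta)}$, up to a horizon of order $\log(1/\varepsilon)$. Here $\lp$ is the positive part of the top Lyapunov exponent of $\Phi$, and $\delta>0$ is arbitrarily small. Their proof splits the linearized error along the Oseledets subspaces, controls the angles between those subspaces through a characterization of Lyapunov regularity by volumes \cite{BP}, and reassembles the pieces. The nonlinear terms are then treated with majorizing sequences.

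This paper gives an elementary proof of that theorem. The dynamics enter only through an upper bound for the norm of the derivative of $\Phi^{t-s}$ at the $s$-th point of a typical orbit. Bounds of this kind are known in the theory of linear cocycles, where they express that a certain function is {\it tempered}. Kalinin and Sadovskaya \cite[Section 3]{KS} obtain one without a splitting, by combining the subadditive ergodic theorem with the theorems of Egorov and Birkhoff. Another standard route is to bound the one-step increments of the function and then appeal to Birkhoff's theorem or to Tanny's zero-one law; see \cite{Mane, DF, Tanny, OBrien}. We borrow the function and the one-step inequality from this literature, and we do not claim the resulting bound as new. Our contribution is a short route from the definitions to the forecasting theorem, with the following features:

\begin{itemize}
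\item {\it No ergodic theorem is used.} The required temperedness follows from a union bound over level crossings (Lemma~\ref{lem:crossing}). The decomposition behind it is the one in Barndorff-Nielsen's version of the Borel--Cantelli lemma \cite{BN}.
\item {\it The error is never split into components.} No invariant subspaces, angles, volumes, or inverse derivatives have to be estimated.
\item {\it One induction handles the linear and the nonlinear errors together}, through the classical variation of constants formula.
\item {\it Nothing is lost in the statement.} We keep the explicit horizon and arbitrary invariant measures, and we drop the two assumptions that \cite{GLO} places on the reachable states.
\end{itemize}

\paragraph{Outline of the paper.} Section~\ref{sec:prelim} fixes the notation and proves the crossing lemma. Section~\ref{sec:main} bounds the linearized dynamics in Proposition~\ref{prop:linear}, proves the main result, Theorem~\ref{thm:main}, and applies it to reservoirs with bounded states. Section~\ref{sec:conclusions} concludes. None of the cited results is used in the proofs.

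\section{Preliminaries}\label{sec:prelim}

We recall the setting of \cite{GLO}, in the notation of that paper, and establish the one fact about invariant measures that will be needed.

\paragraph{Causal chains and their approximants.} A causal chain with infinite memory is given by a functional $H\colon(\R^d)^{\mathbb{Z}_-}\to\R^d$. Its {\it realizations} are the sequences $\by\in(\R^d)^{\mathbb{Z}}$ with $\by_t=H(\underline{\by_{t-1}})$ for every $t$, where $\underline{\by_{t-1}}=(\dots,\by_{t-2},\by_{t-1})$.

A {\it state-space system} on a set $X\subset\R^L$ consists of a state map $F\colon X\times\R^d\to X$ and a readout $h\colon X\to\R^d$. It has the {\it echo state property} if each left-infinite input sequence is compatible with exactly one solution of the state equation $\bx_t=F(\bx_{t-1},\by_{t-1})$. The state is then a function of the past inputs, written $\bx_t=H^F(\underline{\by_{t-1}})$. We call $(F,h)$ a {\it uniform $\varepsilon$-approximant} of $H$ if $\|H-h\circ H^F\|_\infty<\varepsilon$. In that case, every realization of $H$ satisfies
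\begin{equation}\label{eq:true}
\bx_t=F(\bx_{t-1},\by_{t-1}),\qquad \|\by_t-h(\bx_t)\|\le\varepsilon,\qquad t\in\mathbb{Z}.
\end{equation}
The {\it associated dynamical system} is $\Phi(\bx):=F(\bx,h(\bx))$.

\paragraph{Derivatives and the top Lyapunov exponent.} Let $X$ be a convex $C^2$ submanifold of $\R^L$, let $\Phi\in\operatorname{Diff}^2(X)$, and let $X'\subset X$ be compact with $\Phi(X')\subset X'$. By convexity, every tangent space of $X$ equals the linear span of $X-X$, so derivatives of $\Phi$ can be applied to differences of points of $X$.

By continuity and compactness, there are $M,r>0$ such that $\|D^2\Phi\|\le M$ at all the points of $X$ within distance $r$ of $X'$. Put $L_\Phi:=\max\{M/2,1/r\}$. Taylor's formula along a segment gives
\begin{equation}\label{eq:taylor}
\|\Phi(\bu+\bv)-\Phi(\bu)-D\Phi(\bu)\bv\|\le L_\Phi\|\bv\|^2
\end{equation}
whenever $\bu\in X'$, $\bu+\bv\in X$, and $L_\Phi\|\bv\|\le1$.

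The {\it top Lyapunov exponent} of $\bx\in X'$ and its positive part are
\[
\lambda_1(\bx):=\limsup_{n\to\infty}\frac1n\log\|D\Phi^n(\bx)\|,\qquad \lp(\bx):=\max\{\lambda_1(\bx),0\}.
\]
Evaluating $D\Phi^n(\bx)$ on a fixed basis shows that $\lambda_1(\bx)$ is the largest of the exponents of the individual tangent vectors, which is the definition in \cite{GLO}. The function $\lp$ is Borel and bounded. Since $D\Phi^{n+1}(\bx)=D\Phi^n(\Phi(\bx))D\Phi(\bx)$ and $D\Phi(\bx)$ is invertible, we have $\lp\circ\Phi=\lp$. We shall never need to know that the upper limit is a limit.

\paragraph{Growth along typical orbits.} The next lemma says that a function which can drop only by a bounded amount at each step does not grow linearly along a typical orbit. The function need not be integrable.

\begin{lemma}\label{lem:crossing}
Let $\phi$ be a measure-preserving map of a probability space $(\Omega,\mu)$. Let $g\colon\Omega\to\R$ be measurable, and suppose that $g\le b+g\circ\phi$ for a constant $b\ge0$. Then, for every $\gamma>0$,
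\[
\sup_{s\ge0}\,\{g\circ\phi^s-\gamma s\}<\infty\qquad\mu\text{-almost everywhere.}
\]
\end{lemma}

\noindent{\bf Proof.} Fix $a\in\R$ and let $E_s:=\{g\circ\phi^s>a+\gamma s\}$. A point of $E_0\cup\dots\cup E_N$ lies either in $E_N$ or in $E_s\setminus E_{s+1}$ for some $s<N$. On $E_s\setminus E_{s+1}$, the hypothesis forces $g\circ\phi^s$ to take its values in
\[
I_s:=\big(a+\gamma s,\ a+\gamma(s+1)+b\big].
\]
These intervals lie in $(a,\infty)$, and no number belongs to more than $2+b/\gamma$ of them. Since $g\circ\phi^s$ has the same distribution as $g$,
\begin{align*}
\mu(E_0\cup\dots\cup E_N)&\le\mu(g>a+\gamma N)+\sum_{s<N}\mu(g\in I_s)\\
&\le\mu(g>a+\gamma N)+(2+b/\gamma)\,\mu(g>a).
\end{align*}
Letting $N\to\infty$, we see that the supremum exceeds $a$ with probability at most $(2+b/\gamma)\,\mu(g>a)$. This tends to zero as $a\to\infty$. \quad$\blacksquare$

\section{Forecasting error bounds for causal chains}\label{sec:main}

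We now describe the forecasts as pseudo-orbits of $\Phi$ and estimate how fast a pseudo-orbit can leave a typical orbit.

\subsection{Iterated multistep forecasts}

Let $(F,h)$ be a uniform $\varepsilon$-approximant of $H$, and let $\by$ be a realization of $H$ with states $\bx_t=H^F(\underline{\by_{t-1}})$. The forecasts are defined by $\widetilde\bx_0=\bx_0$, $\widetilde\by_0=\by_0$, and
\begin{equation}\label{eq:scheme}
\widetilde\bx_t=F(\widetilde\bx_{t-1},\widetilde\by_{t-1}),\qquad\widetilde\by_t=h(\widetilde\bx_t),\qquad t\ge1.
\end{equation}
Suppose that, for all $\bx,\bx'\in X$ and $\bz,\bz'\in\R^d$,
\begin{equation}\label{eq:lip}
\|F(\bx,\bz)-F(\bx,\bz')\|\le L_z\|\bz-\bz'\|,\qquad\|h(\bx)-h(\bx')\|\le L_h\|\bx-\bx'\|.
\end{equation}
In both \eqref{eq:true} and \eqref{eq:scheme}, the input at each time $t\ge0$ is within $\varepsilon$ of the readout of the current state. Hence $(\bx_t)_{t\ge0}$ and $(\widetilde\bx_t)_{t\ge0}$ are both {\it pseudo-orbits} issued from $\bx_0$, by which we mean sequences $(\bp_t)_{t\ge0}$ in $X$ such that
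\begin{equation}\label{eq:pseudo}
\bp_0=\bx_0,\qquad\|\bp_t-\Phi(\bp_{t-1})\|\le\varepsilon L_z,\qquad t\ge1.
\end{equation}

\paragraph{Bounds for the linearized dynamics.} To first order, an error made at time $s$ is carried to time $t$ by $D\Phi^{t-s}(\Phi^s(\bx_0))$. To measure these maps, define for $\gamma>0$ and $\bx\in X'$
\begin{equation}\label{eq:K}
K(\gamma,\bx):=\sup_{0\le s\le t}\ \|D\Phi^{t-s}(\Phi^s(\bx))\|\,e^{-(t-s)\lp(\bx)-\gamma t}.
\end{equation}

\begin{proposition}\label{prop:linear}
The set $\Lambda:=\{\bx\in X'\mid K(\gamma,\bx)<\infty\text{ for all }\gamma>0\}$ is Borel and $\Phi$-invariant, and it has full measure for every $\Phi$-invariant Borel probability measure on $X'$.
\end{proposition}

\noindent{\bf Proof.} Choose $b\ge0$ with $\|D\Phi\|\le e^b$ on $X'$. Fix $\gamma>0$ and set
\[
g(\bx):=\sup_{n\ge0}\big\{\log\|D\Phi^n(\bx)\|-n(\lp(\bx)+\gamma)\big\},\qquad\bx\in X'.
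\]
This function is Borel. It is nonnegative because the term $n=0$ vanishes, and it is finite by the definition of $\lambda_1$. By the chain rule and the invariance of $\lp$, the term of index $n+1$ in $g(\bx)$ exceeds the term of index $n$ in $g(\Phi(\bx))$ by at most $b$. Thus $g\le b+g\circ\Phi$. Writing $t=s+n$ in \eqref{eq:K} gives
\[
\log K(\gamma,\bx)=\sup_{s\ge0}\,\{g(\Phi^s(\bx))-\gamma s\}.
\]
The right-hand side is finite at $\bx$ exactly when it is finite at $\Phi(\bx)$, and it is finite almost everywhere by Lemma~\ref{lem:crossing}. As $K$ is nonincreasing in $\gamma$, it remains to intersect over $\gamma=1,1/2,1/3,\dots$ \quad$\blacksquare$

\paragraph{The main result.} The following statement contains \cite[Theorem 3.11]{GLO} and the estimate of the horizon that accompanies it. We write $\log^+=\max\{\log,0\}$.

\begin{theorem}\label{thm:main}
Let $X$ be a convex $C^2$ submanifold of $\R^L$. Let $(F,h)$ be a state-space system on $X$ that has the echo state property, satisfies \eqref{eq:lip}, and is a uniform $\varepsilon$-approximant of a causal chain $H$. Assume that the associated dynamical system $\Phi$ belongs to $\operatorname{Diff}^2(X)$, and let $X'\subset X$ be compact and $\Phi$-invariant.

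Then there is a $\Phi$-invariant set $\Lambda\subset X'$, of full measure for every $\Phi$-invariant Borel probability measure on $X'$, with the following property. For each $\bx_0\in\Lambda$ and $\delta>0$ there is a constant $R=R(\delta,\bx_0)\ge1$ such that, for every realization $\by$ of $H$ with $H^F(\underline{\by_{-1}})=\bx_0$, the forecasts \eqref{eq:scheme} satisfy
\begin{align}
\|\bx_t-\widetilde\bx_t\|&\le2\varepsilon L_zR\,e^{t(\lp+\delta)},\label{eq:xbound}\\
\|\by_t-\widetilde\by_t\|&\le\varepsilon\big(1+2L_hL_zR\,e^{t(\lp+\delta)}\big),\label{eq:ybound}
\end{align}
for $1\le t\le T$, where $\lp=\lp(\bx_0)$ and
\begin{equation}\label{eq:T}
T:=1+\left\lfloor\frac{1}{\lp+\delta}\,\log^+\frac{1}{\varepsilon L_zL_\Phi R^2}\right\rfloor
\end{equation}
(with $T=\infty$ if $L_z=0$). One can take $R=\max\{1,\,8K(\delta/4,\bx_0)/\delta\}$.
\end{theorem}

\begin{remark}\normalfont
Once $\Phi$ and $X'$ are given, $\Lambda$, $R$, and $L_\Phi$ depend neither on the chain nor on $\varepsilon$. The horizon in \cite[Remark 3.14]{GLO} has the form
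\[
T'=1+\left\lfloor\frac{1}{\lp+5\delta}\,\log\frac{e^{\lp+5\delta}-1}{4\varepsilon L_zL_\Phi K'Re^{8\delta}}\right\rfloor
\]
for a further constant $K'=K'(\delta,\bx_0)$. The choice $K'=Re^{\lp}$ gives $T'\le T$, so a horizon of that form is recovered. Moreover, since \eqref{eq:T} has $\delta$ in place of $5\delta$, it exceeds any such horizon with fixed constants once $\varepsilon$ is small enough.
\end{remark}

\begin{remark}\normalfont
Assumptions (i) and (ii) of \cite[Theorem 3.11]{GLO} concern the states that the chain can reach, and they include a bound for $D^2\Phi$ on a convex open set containing all of them. We can omit both, because the induction below keeps the states in the region where \eqref{eq:taylor} holds.
\end{remark}

\begin{remark}\normalfont
The proof in \cite{GLO} treats $(\widetilde\bx_t)$ as the $\Phi$-orbit of $\bx_0$. This is exact for the initialization $\widetilde\by_0=h(\bx_0)$, whereas $\widetilde\by_0=\by_0$ gives $\widetilde\bx_1=\bx_1$, which may differ from $\Phi(\bx_0)$. Working with \eqref{eq:pseudo} covers both conventions.
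\end{remark}

\noindent{\bf Proof of the theorem.} Take $\Lambda$ from Proposition~\ref{prop:linear} and $R$ as in the statement. Abbreviate $\lambda:=\lp(\bx_0)$, $K:=K(\delta/4,\bx_0)$, $\eta:=\varepsilon L_z$, and $\bu_t:=\Phi^t(\bx_0)\in X'$. Let $(\bp_t)$ be any sequence in $X$ that satisfies \eqref{eq:pseudo}, and put $\bv_t:=\bp_t-\bu_t$. We claim that
\begin{equation}\label{eq:claim}
\|\bv_t\|\le\eta R\,e^{t(\lambda+\delta/2)},\qquad0\le t\le T.
\end{equation}
For $s\ge1$, let
\begin{align*}
\bw_s&:=\bv_s-D\Phi(\bu_{s-1})\bv_{s-1}\\
&\phantom{:}=\big[\bp_s-\Phi(\bp_{s-1})\big]+\big[\Phi(\bp_{s-1})-\Phi(\bu_{s-1})-D\Phi(\bu_{s-1})\bv_{s-1}\big].
\end{align*}
Since $\bv_0=0$, the chain rule gives
\begin{equation}\label{eq:voc}
\bv_t=\sum_{s=1}^tD\Phi^{t-s}(\bu_s)\bw_s.
\end{equation}

The claim holds at time $0$. Let $1\le t\le T$ and suppose that it holds at all earlier times. If $2\le s\le t$, then \eqref{eq:T} implies
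\[
\eta L_\Phi R^2e^{(s-1)(\lambda+\delta)}\le1.
\]
As $R\ge1$, the induction hypothesis yields $L_\Phi\|\bv_{s-1}\|\le1$. We may therefore use \eqref{eq:taylor}, which together with \eqref{eq:pseudo} gives
\[
\|\bw_s\|\le\eta+L_\Phi\eta^2R^2e^{(s-1)(2\lambda+\delta)}\le\eta+\eta e^{(s-1)\lambda}\le2\eta e^{s\lambda}.
\]
The final bound is also valid for $s=1$, because $\|\bw_1\|\le\eta$. By \eqref{eq:voc} and \eqref{eq:K},
\[
\|\bv_t\|\le\sum_{s=1}^tKe^{(t-s)\lambda+\delta t/4}\cdot2\eta e^{s\lambda}=2\eta K\,t\,e^{t(\lambda+\delta/4)}\le\eta R\,e^{t(\lambda+\delta/2)},
\]
where the last step uses $t\le(4/\delta)e^{\delta t/4}$. This proves \eqref{eq:claim}.

Applying \eqref{eq:claim} to $(\bx_t)$ and to $(\widetilde\bx_t)$ and adding the two bounds gives \eqref{eq:xbound}. Then \eqref{eq:ybound} follows from
\[
\|\by_t-\widetilde\by_t\|\le\|\by_t-h(\bx_t)\|+\|h(\bx_t)-h(\widetilde\bx_t)\|\le\varepsilon+L_h\|\bx_t-\widetilde\bx_t\|.\quad\blacksquare
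\]

\subsection{Reservoirs with bounded states}

Many reservoirs have a state map with bounded range. For instance, the states of an echo state network with $\tanh$ activation lie in $[-1,1]^L$. In this situation the horizon can be removed, because \eqref{eq:T} is long enough for the right-hand side of \eqref{eq:xbound} to reach a size that does not depend on $\varepsilon$.

\begin{corollary}\label{cor:all}
In the setting of Theorem~\ref{thm:main}, suppose that the range of $F$ has finite diameter $B$. Then \eqref{eq:xbound} and \eqref{eq:ybound} hold for all $t\ge1$, with $R$ replaced by $\max\{R,BL_\Phi R^2/2\}$.
\end{corollary}

\noindent{\bf Proof.} Only the times $t>T$ remain to be considered. For these, \eqref{eq:T} gives $\varepsilon L_zL_\Phi R^2e^{t(\lp+\delta)}\ge1$, and so
\[
\|\bx_t-\widetilde\bx_t\|\le B\le\varepsilon L_zBL_\Phi R^2e^{t(\lp+\delta)}.
\]
The bound for the outputs follows as before. \quad$\blacksquare$

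\begin{remark}\normalfont
A trained network need not be invertible, and the results remain true if $\Phi\colon X\to X$ is merely of class $C^2$. Invertibility served only to show that $\lp\circ\Phi=\lp$. In general, the chain rule gives $\lp\le\lp\circ\Phi$ (with $\log0=-\infty$). These two bounded functions have the same integral for any invariant probability measure, so they agree almost everywhere. Hence the points along whose forward orbit $\lp$ is constant form a forward-invariant Borel set $\Omega\subset X'$ of full measure. The proofs then apply with $g$ restricted to $\Omega$ and with the forward-invariant set $\Lambda\cap\Omega$ in place of $\Lambda$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

The forecasting bounds of Grigoryeva, Louw, and Ortega follow from the definition of the top Lyapunov exponent as an upper limit, the invariance of the measure, and Taylor's formula. A union bound controls the derivatives along a typical orbit, and an induction transfers that control to every pseudo-orbit with the same starting point. Two limitations of the original result remain. The initial state must belong to the full-measure set $\Lambda$, and the constant $R$, although given by a formula, involves the entire forward orbit of that state.

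\end{document}
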